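\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\sw}{{\normalfont\textsc{SW}}}
\newcommand{\opt}{{\normalfont\textsc{Opt}}}
\newcommand{\fopt}{{\normalfont\textsc{FracOpt}}}
\newcommand{\fval}{{\normalfont\textsc{FracVal}}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Pricing for Online Interval Allocation: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller owns copies of items arranged on a line, and faces a sequence of
buyers who have independent random values for intervals of at most $L$ items.
Chawla, Miller and Teng proved that static, anonymous prices on bundles
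achieve the optimal competitive ratio for social welfare in this setting,
$O(\log L/\log\log L)$. We give a short, self-contained proof of their
theorem, for arbitrary item supplies and with explicit constants.

We assign to every interval its threshold from the single-item prophet
inequality, and cut each layer of supply into the intervals whose thresholds
have the largest sum. The dynamic program that finds this partition defines a
new notion of length on the line. When requests are grouped by that length,
one inequality per group gives the theorem. The known improvement for large
supplies follows as well.
\end{abstract}

\section{Introduction}

Suppose that a provider rents out machines by the hour. Customers come one at
a time, each needing a run of consecutive hours, and each must be served or
turned away on the spot. The provider knows the distributions of their values,
and would like the total value served, the social welfare, to be close to the
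best possible in hindsight.

The simplest thing to do is to post prices and let the customers choose.
Prices on single items secure half of the optimal welfare when values are
fractionally subadditive, but they can lose a factor of $\Omega(L)$ when
buyers need runs of up to $L$ items~\cite{FGL15}. Chawla, Miller and
Teng~\cite{CMT19} showed that the loss falls to $O(\log L/\log\log L)$ if the
seller first cuts the supply into bundles and prices those. By a lower bound
of Im and Wang~\cite{IW11}, no online algorithm does asymptotically better.
A ratio of $O(\log L)$ is easy to get from bundles of a single length. Most of
the proof in~\cite{CMT19} goes into constructing bundles that save the
remaining factor of $\log\log L$. Can one do without this construction?

\medskip
\noindent\hfill\parbox{0.92\textwidth}{\bf We show that it is enough to give
every interval its single-item prophet price, and to choose, in each layer of
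supply, the partition of largest total price.}\hfill\null
\medskip

\subsection{Our results}

For $\alpha\ge 1$, let $\beta(\alpha)$ be the least positive integer $\beta$
with $\beta^\beta\ge 4\alpha$. This function is non-decreasing, and
$\beta(\alpha)=O(\log\alpha/\log\log\alpha)$ for $\alpha\ge4$. Logarithms are
to base $2$. Our main contribution is a new proof of the following theorem,
which is Theorem~1.1 of~\cite{CMT19} with an explicit constant.

\begin{theorem}
\label{thm:main}
Every instance with interval preferences and arbitrary item supplies admits a
static, anonymous bundle pricing whose competitive ratio is at most
$16\,\beta(L)=O\big(\frac{\log L}{\log\log L}\big)$.
\end{theorem}

One more paragraph recovers their tradeoff between supply and competitive
ratio.

\begin{theorem}
\label{thm:large}
If there are at least $B$ copies of each item, then some static, anonymous
bundle pricing has competitive ratio at most $32\,\beta(L^{2/B})$. This is
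$O\big(\frac1B\,\frac{\log L}{\log\log L-\log B}\big)$ for $B<\log L$, and
$O(1)$ for $B\ge\log L$.
\end{theorem}

As in~\cite{CMT19}, buyers need not be single-minded, the guarantees hold
against the fractional optimum, and the pricings can be computed in polynomial
time from explicitly given distributions. Both theorems are proved in
Section~\ref{sec:intervals}, with the proofs of two routine lemmas placed in
Section~\ref{sec:deferred}. No outside result is used in proving the bounds.

\subsection{Related work and our techniques}

The closest work, and the only earlier proof of Theorem~\ref{thm:main} that we
know, is~\cite{CMT19}. We keep its outer frame: start from a fractional
optimum, split it into layers of constant load, cut each layer into bundles,
and analyze the bundles as if buyers had unit demand for them. The reduction
that yields Theorem~\ref{thm:large} is also taken from there.

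What is new is the treatment of a layer, which is where the difficulty lies.
The original argument discards jobs that are cheap relative to the value
density of the fractional solution. It buckets the rest by length, position
and value in a randomly shifted dyadic hierarchy, and calls the connected
pieces of the buckets heavy or light. One bundling is extracted from the heavy
pieces by an interval covering argument. A second is extracted from the light
pieces by pruning value scales and merging length scales. The better of the
two is then priced.

Our argument never examines the shape of the partition, and uses only its
optimality. Let $\mu_t$ be the amount by which the best total price grows when
item $t$ is appended to the items before it. Then the total price is
$\sum_t\mu_t$, and no interval $I$ has a price above its \emph{size}
$\mu(I)=\sum_{t\in I}\mu_t$. Because loads are constant, these sizes pay for
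each job's value up to about $\beta$ times its size, at a loss of $O(\beta)$.
Because prices are bounded by sizes, the value in excess of this costs a
constant factor for each scale of size. Consecutive scales are a factor of
$\beta$ apart, so $\beta$ scales suffice when $\beta^\beta\approx L$. No job
is discarded, values are never bucketed, and there is no division into heavy
and light cases.

The remaining ingredients are standard. The threshold that equals the expected
surplus above itself goes back to Samuel-Cahn~\cite{SC84}. The accounting of
welfare as revenue plus utility follows Kleinberg and Weinberg~\cite{KW12} and
Feldman, Gravin and Lucier~\cite{FGL15}. The numbers $\mu_t$ are the classical
dual solution for weighted interval scheduling (see Frank~\cite{Frank76}), and
our overlapping windows are a form of the shifting technique of Hochbaum and
Maass~\cite{HM85}. We prove the layering lemma with the familiar observation
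that minimal covers by intervals have small overlap, used for example by
Bar-Noy et al.~\cite{BBFNS01}.

\paragraph{Discussion and open questions.}
We treat only the upper bounds for intervals with fixed supplies. The results
of~\cite{CMT19} on paths in trees, production costs and lower bounds are not
revisited. It would be interesting to know which other families of bundles can
be handled by maximizing the total price and reasoning about the dual.

\paragraph{Other related work.}
D\"utting, Kesselheim and Lucier~\cite{DKL20} and Braun and
Kesselheim~\cite{BK22} use duality, for a different linear program, to prove
that good item prices exist. Fotakis, Platanos and Tolias~\cite{FPT25} give
static bundle pricings for general single-minded buyers, where the ratio at
unit supply is necessarily polynomial in the bundle size. Zhang~\cite{Zhang26}
proves tight prophet inequalities for downward-closed constraints on $n$
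elements. His free-order bound also uses $\Theta(\log n/\log\log n)$ widely
spaced scales, but it depends on $n$ and does not give static prices.

\section{Model and definitions}
\label{sec:model}

There are $n$ buyers and a finite, totally ordered set $T$ of items. The
seller has $B_t\ge1$ copies of item $t$. Buyer $i$ draws a valuation
$v:2^T\to\mathbb{R}_{\ge0}$ from a known distribution $F_i$, independently of
the other buyers. Every valuation satisfies $v(\emptyset)=0$ and
\[
  v(S)=\max\{v(I): I\subseteq S \text{ is an interval with } |I|\le L\}.
\]
Following~\cite{CMT19}, we take $F_i$ to have finite support, and write
$q_{i,v}$ for the probability of $v$. A remark in
Section~\ref{sec:proof-pricing} removes this assumption. We write
$a^+=\max\{a,0\}$.

\paragraph{Jobs.}
A \emph{job} is a triple $j=(i,v,I)$, where $v$ is in the support of $F_i$ and
$I$ is a non-empty interval of at most $L$ items. It has interval $I_j=I$,
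length $|I_j|$ and value $v_j=v(I)$. Let $J_{i,v}$ be the set of jobs of buyer
$i$ with valuation $v$, and let $J_i=\bigcup_v J_{i,v}$. A job is
\emph{inside} an interval $Q$ if $I_j\subseteq Q$.

\paragraph{Bundle pricings.}
A static, anonymous bundle pricing partitions the multiset of item copies into
intervals, called bundles, and fixes one price for each bundle before anyone
arrives. Each buyer in turn purchases a set of unsold bundles that maximizes
his utility, that is, value minus payment. An adversary controls the arrival
order and the breaking of ties. As usual, it may react to everything that has
happened so far, but it does not see a buyer's valuation before he arrives.
Let $\sw$ be the expected total value that buyers obtain, and let $\opt$ be
the expected value of the best allocation in hindsight. The competitive ratio
is $\opt/\sw$.

\paragraph{A fractional relaxation.}
For a vector $x\ge0$ indexed by jobs, define its value and its \emph{load} on
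item $t$ by
\[
  \fval(x)=\sum_j v_jx_j
  \qquad\text{and}\qquad
  w_t(x)=\sum_{j:\,t\in I_j}x_j .
\]
Call $x$ \emph{feasible} if it meets the supply constraints $w_t(x)\le B_t$
and the demand constraints $\sum_{j\in J_{i,v}}x_j\le q_{i,v}$. Let $\fopt$ be
the largest value of a feasible vector. The best allocation in hindsight may
be assumed to give each buyer at most one interval, of length at most $L$.
Letting $x_{(i,v,I)}$ be the probability that buyer $i$ has valuation $v$ and
receives $I$ gives a feasible vector of value $\opt$. Hence $\fopt\ge\opt$.

\section{Bundle Pricing for Interval Preferences}
\label{sec:intervals}

Section~\ref{sec:prices} defines the prices and states that welfare is at
least their sum. Section~\ref{sec:layer} is the heart of the proof, and shows
that within one layer this sum can be made large.
Sections~\ref{sec:arbitrary} and~\ref{sec:large} deduce the two theorems.

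\subsection{Balanced prices}
\label{sec:prices}

\begin{definition}
Given a vector $y\ge0$, the \emph{balanced price} $p_y(I)$ of an interval $I$
is the number $p\ge 0$ that satisfies
\begin{equation}
\label{eq:price}
  p=\sum_{j:\,I_j\subseteq I} y_j\,(v_j-p)^+ .
\end{equation}
\end{definition}

There is exactly one such number, since the right side is continuous,
non-negative and non-increasing in $p$. Informally, a bundle with this price
contributes $p$ to revenue if it sells and $p$ to the buyers' utility if it
does not. The next lemma, proved in Section~\ref{sec:proof-pricing}, makes
this precise.

\begin{lemma}
\label{lem:pricing}
Let $y^1,y^2,\ldots$ be finitely many non-negative vectors whose sum is
feasible. For each $r$, let $\Pi_r$ be a family of disjoint intervals, and
suppose that each item $t$ is covered by at most $B_t$ of these families. For
every $r$ and $I\in\Pi_r$, offer one bundle $I$ at price $p_{y^r}(I)$, and
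offer the leftover copies as free singletons. Then
\[
  \sw\ \ge\ \sum_r\sum_{I\in\Pi_r}p_{y^r}(I).
\]
\end{lemma}

\subsection{The single layer setting}
\label{sec:layer}

\begin{definition}
A \emph{layer} is a pair $(Y,y)$, where $Y$ is an interval, $y\ge0$ is
supported on jobs inside $Y$, and $w_t(y)\le2$ for every item $t$.
\end{definition}

\begin{theorem}
\label{thm:layer}
Let $\ell,\alpha\ge1$, and let $(Y,y)$ be a layer in which every job with
$y_j>0$ has length in $[\ell,\alpha\ell]$. Let $\Pi$ be a partition of $Y$
into intervals that maximizes $\sum_{I\in\Pi}p_y(I)$. Then
\[
  \fval(y)\ \le\ 16\,\beta(\alpha)\sum_{I\in\Pi}p_y(I).
\]
\end{theorem}

Theorem~\ref{thm:main} needs only the case $\ell=1$, $\alpha=L$. Throughout
this subsection we write $p=p_y$ and $\beta=\beta(\alpha)$, and consider only
jobs with $y_j>0$. We will use the following fact twice.

\begin{fact}
\label{fact:windows}
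Give the items of an interval $Q$ non-negative sizes, let the size of a set be
the sum over its items, and let $s>0$. There is a family of subintervals of
$Q$, called \emph{windows}, such that every window has size at most $2s$,
every item is in at most two windows, and every subinterval of $Q$ of size at
most $s$ is contained in a window.
\end{fact}

\begin{proof}
Lay the items end to end on the real line, as closed segments whose lengths
are their sizes. For each integer $h$, the items whose segments lie within
$[hs,(h+2)s)$, if there are any, form a window. Each of these ranges has
length $2s$, and each point is in two of them. A subinterval of size at most
$s$ that starts in $[hs,(h+1)s)$ ends before $(h+2)s$.
\end{proof}

\subsubsection*{Step 1: Reading sizes off the best partition}

Number the items of $Y$ as $1,2,\ldots,|Y|$. Let $P(t)$ be the largest total
price of a partition of $\{1,\ldots,t\}$ into intervals, with $P(0)=0$. Define
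$\mu_t=P(t)-P(t-1)$ and $\mu(I)=\sum_{t\in I}\mu_t$. Appending
$I=\{a+1,\ldots,b\}$ to the best partition of $\{1,\ldots,a\}$ shows that
$P(b)\ge P(a)+p(I)$. Therefore
\begin{equation}
\label{eq:dual}
  p(I)\le\mu(I)\ \text{ for every interval } I\subseteq Y,
  \qquad\text{and}\qquad
  \mu(Y)=\sum_{I\in\Pi}p(I).
\end{equation}
In particular $\mu_t\ge p(\{t\})\ge0$. Our goal is now to prove
$\fval(y)\le16\beta\,\mu(Y)$.

\subsubsection*{Step 2: Bounding the surplus at one scale}

Fix an interval $Q\subseteq Y$ and a scale $s>0$, and apply
Fact~\ref{fact:windows} to $Q$ with sizes $\mu$. Every job inside $Q$ with
$\mu(I_j)\le s$ is inside a window, and every window $C$ has
$p(C)\le\mu(C)\le2s$ by~\eqref{eq:dual}. So, using~\eqref{eq:price} for the
equality,
\begin{equation}
\label{eq:scale}
  \sum_{\substack{j:\,I_j\subseteq Q\\ \mu(I_j)\le s}} y_j(v_j-2s)^+
  \ \le\ \sum_C\sum_{j:\,I_j\subseteq C}y_j\big(v_j-p(C)\big)^+
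  \ =\ \sum_C p(C)
  \ \le\ \sum_C\mu(C)
  \ \le\ 2\mu(Q).
\end{equation}

\subsubsection*{Step 3: Summing over $\beta$ scales}

Let $Q\subseteq Y$ be an interval of at most $2\alpha\ell$ items, and put
$M=\mu(Q)$. In this step, $j$ ranges over the jobs inside $Q$. We claim that
\begin{equation}
\label{eq:block}
  \sum_j v_jy_j\ \le\ 8\beta M .
\end{equation}
If $M=0$, then $p(Q)=0$, and the left side vanishes by~\eqref{eq:price}. So
assume $M>0$. Since loads are at most $2$ and lengths are at least $\ell$,
\begin{equation}
\label{eq:load}
  \sum_j y_j\,\mu(I_j)\le\sum_{t\in Q}\mu_t\,w_t(y)\le 2M
  \qquad\text{and}\qquad
  \sum_j y_j\le\frac1\ell\sum_{t\in Q}w_t(y)\le4\alpha\le\beta^\beta .
\end{equation}
Consider the $\beta$ scales $M,\,M/\beta,\,\ldots,\,M/\beta^{\beta-1}$, and
let $s_j$ be the smallest of them that is at least $\mu(I_j)$. Either
$s_j/\beta<\mu(I_j)$ or $s_j$ is the last scale, so
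$s_j\le\beta\mu(I_j)+M/\beta^{\beta-1}$. By~\eqref{eq:load}, this gives
$\sum_j y_js_j\le3\beta M$. Applying~\eqref{eq:scale} once for each scale $s$,
to the jobs with $s_j=s$, we obtain
\[
  \sum_j v_jy_j
  \ \le\ 2\sum_j y_js_j+\sum_j y_j(v_j-2s_j)^+
  \ \le\ 6\beta M+\beta\cdot2M ,
\]
which is~\eqref{eq:block}.

\subsubsection*{Putting everything together}

Apply Fact~\ref{fact:windows} to $Y$, now with all sizes equal to $1$ and
$s=\alpha\ell$. Every window $Q$ has at most $2\alpha\ell$ items, every job is
inside a window, and every item is in at most two windows.
Summing~\eqref{eq:block} over the windows gives
\[
  \fval(y)\ \le\ \sum_Q 8\beta\,\mu(Q)\ \le\ 16\beta\,\mu(Y).
\]
By~\eqref{eq:dual}, this proves Theorem~\ref{thm:layer}. \qed

\subsection{Extension to arbitrary capacities}
\label{sec:arbitrary}

Any fractional solution splits into layers with no loss of value. The proof is
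in Section~\ref{sec:proof-layering}.

\begin{lemma}
\label{lem:layering}
For every $x\ge0$ there are finitely many layers $(Y_r,y^r)$ with
$\sum_r y^r=x$ such that each item $t$ is in at most $\lceil w_t(x)\rceil$ of
the intervals $Y_r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a feasible vector of value $\fopt$, and split it into layers
$(Y_r,y^r)$ by Lemma~\ref{lem:layering}. Item $t$ is in at most
$\lceil w_t(x)\rceil\le B_t$ of them. Let $\Pi_r$ be a partition of $Y_r$ into
intervals with the largest total price under $p_{y^r}$, and post the pricing
of Lemma~\ref{lem:pricing}. By Theorem~\ref{thm:layer} with $\ell=1$ and
$\alpha=L$,
\[
  \opt\ \le\ \fopt\ =\ \sum_r\fval(y^r)
  \ \le\ 16\,\beta(L)\sum_r\sum_{I\in\Pi_r}p_{y^r}(I)
  \ \le\ 16\,\beta(L)\cdot\sw. \qedhere
\]
\end{proof}

This pricing is deterministic and takes polynomial time to compute. The vector
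$x$ solves a linear program. As $w_t(x)\le n$, there are at most $n|T|$
layers, and each is found in one pass over the jobs. Each balanced price
solves a piecewise linear equation in one variable, and each $\Pi_r$ comes
from the recurrence
$P(b)=\max_{0\le a<b}\big(P(a)+p(\{a+1,\ldots,b\})\big)$.

\subsection{The large markets setting}
\label{sec:large}

With many copies of each item, jobs of very different lengths can be kept in
different layers, as in~\cite{CMT19}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $K=\lceil B/2\rceil$ and $\alpha=L^{2/B}$, so that $\alpha^K\ge L$.
Partition the jobs into classes $c=1,\ldots,K$ so that the lengths in class
$c$ lie in $[\alpha^{c-1},\alpha^c]$. Let $x$ be a feasible vector of value
$\fopt$, and let $x^{(c)}$ be the restriction of $x/2$ to class $c$. Apply
Lemma~\ref{lem:layering} to each $x^{(c)}$. The total number of layers
containing item $t$ is at most
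\[
  \sum_c\big\lceil w_t(x^{(c)})\big\rceil
  \ \le\ K+\frac{B_t}{2}\ \le\ B_t+\frac12 ,
\]
and hence at most $B_t$, since it is an integer. Theorem~\ref{thm:layer}
applies to the layers of class $c$ with $\ell=\alpha^{c-1}$. Summing over all
layers and using Lemma~\ref{lem:pricing} as before gives
$\fopt/2\le16\,\beta(\alpha)\cdot\sw$.

Finally, $\alpha=4^\lambda$ with $\lambda=(\log L)/B$. Thus $\beta(\alpha)$ is
$O(\lambda/\log\lambda)$ if $\lambda>1$, and at most $3$ otherwise.
\end{proof}

\section{Deferred proofs}
\label{sec:deferred}

\subsection{Proof of Lemma~\ref{lem:pricing}}
\label{sec:proof-pricing}

Let $x=\sum_r y^r$. Index the bundles by $k$, and let $p_k$ be the price of
bundle $k$. If bundle $k$ is the interval $I\in\Pi_r$, set $z_{jk}=y^r_j$ for
the jobs $j$ inside $I$. Set all other $z_{jk}$ to zero. A job is inside at
most one interval of each $\Pi_r$. This and~\eqref{eq:price} give
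\[
  \sum_k z_{jk}\le x_j
  \qquad\text{and}\qquad
  \sum_j z_{jk}(v_j-p_k)^+=p_k .
\]

Let $u(v,A)$ be the utility of a buyer with valuation $v$ when the set of
unsold bundles is $A$. If $j\in J_{i,v}$, $k\in A$ and $z_{jk}>0$, then
$u(v,A)\ge(v_j-p_k)^+$, because the buyer could take bundle $k$ alone or take
nothing. By the demand constraint, the weights $z_{jk}$ with $j\in J_{i,v}$
sum to at most $q_{i,v}$. So for every buyer $i$ and every fixed set $A$,
\begin{equation}
\label{eq:utility}
  \E_{v\sim F_i}\big[u(v,A)\big]
  \ \ge\ \sum_{k\in A}\sum_{j\in J_i}z_{jk}(v_j-p_k)^+ .
\end{equation}

Let $A_i$ be the set of bundles unsold when buyer $i$ arrives, and let $R$ be
the set unsold at the end. The set $A_i$ is independent of buyer $i$'s
valuation, so we may condition on it and apply~\eqref{eq:utility}. Since
$R\subseteq A_i$, the expected total utility is at least
\[
  \sum_i\sum_k\Pr[k\in A_i]\sum_{j\in J_i}z_{jk}(v_j-p_k)^+
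  \ \ge\ \sum_k\Pr[k\in R]\,p_k .
\]
The expected revenue is $\sum_k\Pr[k\notin R]\,p_k$. Welfare is utility plus
revenue, so $\sw\ge\sum_kp_k$. \qed

\begin{remark}
The bounds against $\opt$ hold for arbitrary distributions with
$\opt<\infty$. Use one job $j=(i,I)$ for each event $\mathcal E_j$ of positive
probability of the form ``the hindsight optimum gives $I$ to $i$''. Let
$x_j=\Pr[\mathcal E_j]$, and let $v_j$ be buyer $i$'s expected value for $I$
given $\mathcal E_j$. This vector has value $\opt$ and meets the supply
constraints. The demand constraints were used only to
prove~\eqref{eq:utility}. That inequality still holds, because the events
$\mathcal E_j$ of one buyer are disjoint, and
$\E[u(v,A)\mid\mathcal E_j]\ge(v_j-p_k)^+$ whenever $k\in A$ and $z_{jk}>0$.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:layering}}
\label{sec:proof-layering}

We induct on $\sum_t\lceil w_t(x)\rceil$. If it is zero, then $x=0$ and no
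layer is needed. Otherwise, let $Y$ be a maximal interval of items with
positive load. Every job with $x_j>0$ is inside $Y$ or disjoint from it. Start
with $y$ equal to the restriction of $x$ to the jobs inside $Y$. Go through
these jobs once, lowering each $y_j$ as far as possible subject to $y_j\ge0$
and
\begin{equation}
\label{eq:cover}
  w_t(y)\ge\min\{1,w_t(x)\}\qquad\text{for all } t\in Y .
\end{equation}
Call $t\in Y$ \emph{tight} if equality holds in~\eqref{eq:cover}. A tight item
stays tight, and its load under $y$ is at most $1$. At the end, every job with
$y_j>0$ contains a tight item. If such a job contains an item $t$, then, being
an interval, it contains the last tight item at or before $t$ or the first
tight item at or after $t$. Hence $w_t(y)\le2$, and $(Y,y)$ is a layer.

We have $x-y\ge0$. By~\eqref{eq:cover},
$\lceil w_t(x-y)\rceil\le\lceil w_t(x)\rceil-1$ for all $t\in Y$, and the
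loads outside $Y$ are unchanged. The inductive hypothesis for $x-y$ supplies
the remaining layers. \qed

\end{document}
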